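\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\AR}{\mathrm{ARITH}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lf}{{\bullet}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}

\title{Avoiding arithmetic and hyperarithmetic cones with few colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many colors must be allowed in Ramsey's theorem for $n$-tuples so that every coloring has a solution in which a given non-arithmetic set is not arithmetic. The answer is a sequence $1,2,8,47,349,\dots$, and for hyperarithmetic reducibility it is $2^{n-1}$. We also prove both kinds of cone avoidance for the free set, thin set and rainbow Ramsey theorems, and confirm a conjecture of Levy Patey and Mimouni on the Erd\H{o}s--Moser theorem.
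\end{abstract}

\maketitle

\section{Introduction}

How much information can a coloring, of any complexity, force into all of its solutions? Dzhafarov and Jockusch \cite{DJ} showed that every finite partition of $\omega$ has an infinite homogeneous set that does not compute a given noncomputable set. This fails for pairs, whose homogeneous sets can be made to compute any hyperarithmetic set (see \cite{Solovay,CP}). Wang \cite{Wang} proved that cone avoidance returns if the solution may use a bounded number of colors, and that it holds for free sets. Cholak and Patey \cite{CP} found the optimal bound for $n$-tuples, which is the $n$th Catalan number.

Much less is known for coarser reducibilities, where all the jumps of one solution must be controlled at once. Monin and Patey \cite{MP2} proved arithmetic and hyperarithmetic cone avoidance for partitions of $\omega$. Levy Patey and Mimouni \cite{LM} proved the arithmetic version for the Erd\H{o}s--Moser theorem, the first statement about pairs to be treated in this way. They left the hyperarithmetic version unproved and expected it to hold. To our knowledge it was open, for every $n\geq 2$, whether Wang's theorems hold for either reducibility, and if so what replaces the Catalan numbers. We settle this problem. The optimal numbers of colors are as follows.
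\[
\begin{array}{l|ccccc}
n&1&2&3&4&5\\ \hline
\text{Turing \cite{CP}}&1&2&5&14&42\\
\text{arithmetic}&1&2&8&47&349\\
\text{hyperarithmetic}&1&2&4&8&16
\end{array}
\]

Our method resembles one that Liu \cite{Liu}, building on \cite{MP1}, used to avoid Schnorr randomness in an arbitrary partition. His conditions carry an effective record of which $\Sigma^0_1$ classes are large. The partition is not an oracle for this record. It only governs choices, such as that of a valid branch, which need not be effective. We make the same separation for colorings of tuples and for all jumps simultaneously.

The arithmetic results are stated in Section \ref{secmain} and proved in Section \ref{secproof}. Section \ref{sechyp} treats hyperarithmetic reducibility, including the question from \cite{LM}.

\subsection{Preliminaries}
Write $X\leq_a Y$ if $X\leq_T Y^{(k)}$ for some $k$, and $X\leq_h Y$ if $X$ is hyperarithmetic in $Y$. See \cite{Sacks,Simpson} for background.

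Let $\Fin$ be the set of nonempty finite subsets of $\omega$. We identify it with $\omega$ by a computable bijection, so reals and subsets of $\Fin$ are the same thing. For finite sets, $s<s'$ means that each element of $s$ is below each element of $s'$. A set \emph{avoids} $E\subseteq\Fin$ if none of its subsets is in $E$. For finite sets $s$ and $\sigma$ put
\begin{align*}
E_s&=\{s'\in\Fin: s<s'\text{ and } s\cup s'\in E\},\\
[\sigma,E]&=\{\sigma\cup\rho:\rho\text{ is finite, }\sigma<\rho\text{ and }\rho\text{ avoids }E\}.
\end{align*}

A \emph{Scott set} is a Turing ideal $M$ that meets every nonempty $\Pi^0_1(M)$ class, that is, every nonempty class that is $\Pi^0_1$ relative to a member of $M$. A \emph{code} for $M$ is a sequence $(Y_e)_{e\in\omega}$ listing its members. Fix Scott sets $N_0\subseteq N_1\subseteq\cdots$ such that $\emptyset^{(k)}\in N_k$ and $N_k$ has a $\emptyset^{(k+1)}$-computable code. Their union is the Scott set $\AR$ of all arithmetic sets.

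\section{Sets with few colors that do not define a given real}\label{secmain}

\begin{definition}
Let $r$ be one of $T,a,h$. Then $d_r(n)$ is the least $\ell$ with the following property, or $\infty$ if there is none. For every $C\not\leq_r\emptyset$ and every finite coloring $f$ of $[\omega]^n$, there is an infinite $G$ with $|f([G]^n)|\leq\ell$ and $C\not\leq_r G$.
\end{definition}

In this notation the earlier results read as follows.

\begin{theorem}[\cite{CP,MP2}]
$d_T(n)=\frac1{n+1}\binom{2n}{n}$ for all $n\geq1$, and $d_a(1)=d_h(1)=1$.
\end{theorem}

The number $d_a(n)$ counts the following objects.

\begin{definition}
\emph{Trees} with labels in a linear order are defined inductively. The leaf $\lf$ is a tree. Its rank is $-1$, which is taken to be below every label. If $j$ is a label, $r\geq2$, and $t_1,\dots,t_r$ are trees with
\[
\rk t_1,\dots,\rk t_{r-1}\leq j\quad\text{and}\quad\rk t_r<j,
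\]
then $(t_1\cdots t_r)_j$ is a tree of rank $j$, with \emph{children} $t_1,\dots,t_r$.

Let $\Lambda\subseteq\omega$ be finite. Let $\alpha_1<\dots<\alpha_l$, where $l\geq0$, be formal variables placed above $\Lambda$. A \emph{scheme over $\Lambda$} is a nonempty word whose letters are these variables and trees with labels in $\Lambda\cup\{\alpha_1,\dots,\alpha_l\}$, such that:
\begin{enumerate}
\item each variable occurs exactly once as a letter, called its \emph{declaration}, and the declarations occur in increasing order;
\item each variable is a label of some tree, and only of trees to the right of its declaration.
\end{enumerate}
The \emph{size} of a tree or scheme is its number of leaves. Let $a_n$ be the number of schemes of size $n$ over $\emptyset$.
\end{definition}

There are finitely many schemes of each size over $\Lambda$. Writing $\alpha,\beta$ for $\alpha_1,\alpha_2$, the schemes of size $3$ over $\emptyset$ are
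\begin{gather*}
\lf\lf\lf,\qquad \alpha(\lf\lf)_\alpha\lf,\qquad \alpha\lf(\lf\lf)_\alpha,\qquad \lf\alpha(\lf\lf)_\alpha,\\
\alpha(\lf\lf\lf)_\alpha,\qquad \alpha((\lf\lf)_\alpha\lf)_\alpha,\qquad
\alpha\beta((\lf\lf)_\alpha\lf)_\beta,\qquad \alpha\beta(\lf(\lf\lf)_\alpha)_\beta .
\end{gather*}

\begin{remark}
Let $T_k(x)=\sum_m b_m(k)x^m$ count by size the trees with labels from a given $k$-element set. Then $T_0=x$ and $T_{k+1}=T_k/(1-T_{k+1})$. Let $S_n(k)$ count the schemes of size $n$ over such a set, with $S_0=1$, and let $R_n(k)$ count those that begin with a tree. By inclusion--exclusion on the initial declarations,
\[
R_n(k)=\sum_{m=1}^n b_m(k)S_{n-m}(k),\qquad S_n(k)=\sum_{r<n}\Delta^rR_n(k),
\]
where $\Delta$ is the forward difference in $k$. This gives $a_n=S_n(0)=1,2,8,47,349,\dots$.
\end{remark}

Our main result is that $d_a(n)=a_n$ for all $n\geq 1$. It consists of the next two theorems.

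\begin{theorem}\label{thupper}
Let $C$ be non-arithmetic. For every finite coloring $f$ of $[\omega]^n$ there is an infinite $G$ with $|f([G]^n)|\leq a_n$ and $C\not\leq_a G$.
\end{theorem}

\begin{theorem}\label{thlower}
There is a coloring $f$ of $[\omega]^n$ with $a_n$ colors such that $\emptyset^{(\omega)}\leq_a G$ for every infinite $G$ on which $f$ omits a color.
\end{theorem}

Let $f:[\omega]^n\to\omega$. A set $G$ is \emph{free} for $f$ if $f(s)\notin G\setminus s$ for all $s\in[G]^n$. It is \emph{thin} if $f([G]^n)\neq\omega$, and a \emph{rainbow} if $f$ is injective on $[G]^n$. The coloring is \emph{$k$-bounded} if it takes each value at most $k$ times.

\begin{theorem}\label{thfree}
Let $C$ be non-arithmetic. Any finitely many colorings $[\omega]^n\to\omega$ have a common infinite free set $G$ with $C\not\leq_a G$.
\end{theorem}

\begin{corollary}\label{corthin}
Let $C$ be non-arithmetic. Every $f:[\omega]^n\to\omega$ has an infinite thin set $G$ with $C\not\leq_aG$. If $f$ is $k$-bounded, it has an infinite rainbow $G$ with $C\not\leq_aG$.
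\end{corollary}
\begin{proof}
These are the usual reductions (see \cite{Wang}). Removing one element $x$ from a free set leaves a set on which $f$ omits $x$. For rainbows and $1\leq i<k$, let $f_i(s)=\min(s'\setminus s)$, where $s'$ is the $i$th tuple other than $s$ with $f(s')=f(s)$. Let $f_i(s)=\min s$ if there is no such tuple. A set free for all the $f_i$ is a rainbow.
\end{proof}

In place of Liu's record of large classes we use a family of ultrafilters on tuples, built before the coloring is known. The coloring only decides which colors are kept and which levels of a tower of Scott sets are used. Several other ingredients are borrowed. The tower comes from \cite{MP2}. Keeping constraints on tuples inside a condition comes from \cite{LM}, and the final diagonalization is that of Wang \cite{Wang2}. Our notion of reflection adapts the heirs of model theory \cite{LP}. The lower bound iterates the use of left-c.e.\ moduli in \cite{CP}.

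\section{Proof of Theorems \ref{thupper}, \ref{thlower} and \ref{thfree}}\label{secproof}

The argument has four steps.
\begin{enumerate}
\item We extend ultrafilters from a Scott set so that their $\Pi^0_1$ properties are still witnessed inside it (Lemma \ref{lemheir}).
\item We attach an ultrafilter to each scheme. A set of tuples in none of them is called small, and smallness is arithmetic on each level of the tower (Lemma \ref{lemscheme}).
\item We force with small sets and show that the forcing question is arithmetic (Lemma \ref{lemformula}). This gives Theorems \ref{thupper} and \ref{thfree}.
\item We find every scheme inside any infinite set that does not define $\emptyset^{(\omega)}$.
\end{enumerate}

Fix $n\geq1$.

\begin{definition}
Let $M$ be a Turing ideal. An \emph{$m$-type over $M$} is an ultrafilter on the Boolean algebra $M$ that contains $\{s\in[\omega]^m:x<\min s\}$ for every $x$. We call $m$ its \emph{arity}. If $M$ is not mentioned, then $M=2^\omega$. The \emph{product} of two types is given by
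\[
E\in q\otimes q'\iff\{s:E_s\in q'\}\in q .
\]
\end{definition}

The product is an associative operation on types, and it adds arities. We identify $1$-types with nonprincipal ultrafilters on $\omega$. If $p$ is a $1$-type and $q_j$ is an $m$-type for all large $j$, then $\lim_{j\to p}q_j=\{E:\{j:E\in q_j\}\in p\}$ is an $m$-type.

The \emph{table} of $q$ on an ideal with code $(Y_e)$ is $\{e:Y_e\in q\}$. A type is \emph{definable} if its table on each $N_k$ is arithmetic. Equivalently, $\{e:X_e\in q\}$ is arithmetic for every arithmetic sequence $(X_e)$. So products of definable types are definable.

\begin{definition}
A \emph{system} is a finite set $\cP$ of types of arity at most $n$ that contains a $1$-type and is closed under products of arity at most $n$. A set $E\subseteq\Fin$ is \emph{small} for $\cP$ if its members have size at most $n$ and $E$ belongs to no type in $\cP$.
\end{definition}

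Finite unions of small sets are small.

\begin{lemma}\label{lemstem}
If $E$ is small for a system $\cP$, then there is a small $\bar E\supseteq E$ with the following property. For all $\sigma$ and all $\tau\in[\sigma,\bar E]$ there is a small $E'$ with $[\tau,E']\subseteq[\sigma,E]$. Moreover, $[\sigma,\bar E]$ always has a member other than $\sigma$.
\end{lemma}
\begin{proof}
Let $B=\{s\in\Fin:E_s\text{ is not small}\}$. Its members have size less than $n$. Suppose $B\in q\in\cP$. As $\cP$ is finite, there is $q'\in\cP$ with $\{s:E_s\in q'\}\in q$. Then $E\in q\otimes q'$, so this product has arity at most $n$ and lies in $\cP$. This is impossible. Hence $\bar E=E\cup B$ is small.

Let $\tau=\sigma\cup\rho$, where $\sigma<\rho$ and $\rho$ avoids $\bar E$. Then $E'=\bigcup_{s\subseteq\rho}E_s$ is small, where $E_\emptyset=E$. If $\tau<\rho'$ and $\rho'$ avoids $E'$, then $\rho\cup\rho'$ avoids $E$. The last assertion holds because $\bar E$ is not in the $1$-type.
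\end{proof}

\begin{definition}
Let $M\subseteq N$ be Turing ideals. A finite family $\cF$ of types over $N$, or over a larger ideal, \emph{reflects from $N$ to $M$} if the following holds. For every $\Pi^0_1(M)$ class $\cC$ of tuples of reals and every $(X_1,\dots,X_r)\in\cC\cap N^r$, there is $(Y_1,\dots,Y_r)\in\cC\cap M^r$ such that
\begin{equation}\label{eqreflect}
X_i\in q\iff Y_i\in q\qquad\text{for all }i\text{ and all }q\in\cF .
\end{equation}
When $N=2^\omega$ we say that $\cF$ \emph{reflects to $M$}.
\end{definition}

Reflection is transitive, and the empty family reflects to every Scott set. To see the link with \cite{MP1,Liu}, suppose that a $1$-type $q$ reflects to $M$. Then any $\Sigma^0_1(M)$ class containing $q\cap M$ contains $q$, so it contains a part of every finite partition of $\omega$. Thus $q\cap M$ certifies largeness, and it does so for partitions of any complexity.

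\begin{lemma}\label{lemheir}
Suppose that $\cF$ reflects from $N$ to $M$, and let $u$ be an $m$-type over $M$. Then $u$ extends to an $m$-type $q$ over $N$ such that $\cF\cup\{q\}$ reflects from $N$ to $M$.

If $M$ and $N$ have arithmetic codes, and the table of $u$ and the tables of $\cF$ on $N$ are arithmetic, then $q$ can be chosen with an arithmetic table.
\end{lemma}
\begin{proof}
Consider pairs $(\vec X,\cC)$ as in the definition of reflection. Call $g:N\to2$ \emph{good} for such a pair if some $\vec Y\in\cC\cap M^r$ satisfies \eqref{eqreflect} and has $Y_i\in u\iff g(X_i)=1$ for all $i$. This is a clopen condition on $g\in 2^N$.

Given finitely many pairs, concatenate their tuples and take the product of their classes. Add the $\Pi^0_1$ requirement that two coordinates be equal whenever the corresponding $X_i$ are equal. Reflecting this single pair gives a $g$ that is good for all the given pairs. By compactness some $g$ is good for every pair.

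Let $q=g^{-1}(1)$. The relations $Y_3=Y_1\cap Y_2$ and $Y_2=\Fin\setminus Y_1$ are $\Pi^0_1(M)$, and so is $Y_1=X$ for each $X\in M$. So $q$ is an ultrafilter on $N$ extending $u$. Goodness says exactly that $\cF\cup\{q\}$ reflects.

For the second statement, regard $g$ as a function on indices. The relation $Y_1=Y_2$ ensures that a good $g$ depends only on the set indexed. One arithmetic oracle lists all the pairs and computes their clopen conditions. So the good $g$ form a nonempty $\Pi^0_1(\AR)$ class, which has an arithmetic member.
\end{proof}

We now build the types. From here on, trees and schemes have size at most $n$. For a word $v=t_1\cdots t_r$ of trees with labels in $\omega$, write $q_v=q_{t_1}\otimes\dots\otimes q_{t_r}$.

\begin{lemma}\label{lemtower}
There are $k_0<k_1<\cdots$ and, for each tree $t$ with labels in $\omega$, a definable type $q_t$ whose arity is the size of $t$, such that the following hold with $M_j=N_{k_j}$.
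\begin{enumerate}
\item If $t=(v)_j$, then $q_t$ and $q_v$ agree on $M_j$.
\item The family $\{q_t:\rk t\leq j\}$ reflects to $M_j$.
\item Let $D_j$ be the join of the code of $M_j$ with the tables on $M_j$ of the $q_v$, for all words $v$ of total size at most $n$ consisting of trees of rank at most $j$. Then $D_j''\in M_{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Treat the trees in order of rank, and within one rank in order of size. There are finitely many trees of each rank, and each tree comes after its children. While treating rank $j$ we maintain that the family $\cF$ of types built so far reflects from $N_{k+1}$ to $N_k$ for all $k\geq k_j$, and from $2^\omega$ to $\AR$.

Put $k_0=k_{-1}=0$. For the leaf, begin with a $1$-type over $N_0$ that has an arithmetic table. For $t=(v)_j$, begin with the restriction of $q_v$ to $N_{k_j}$. Its table is arithmetic because $q_v$ is definable. In either case, extend successively to the later $N_k$ by the second part of Lemma \ref{lemheir}. The union is a type over $\AR$, which we extend to $2^\omega$ by the first part. This defines $q_t$ and maintains the hypothesis on $\cF$.

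When rank $j$ is finished, $D_j$ is arithmetic, and we choose $k_{j+1}$ to satisfy (3). For (2), reflect a tuple to $\AR$. The result lies in some $N_k$, and finitely many further reflections bring it into $M_j$.
\end{proof}

Let $p=q_\lf$. We extend the definition of $q_w$ to all schemes $w$ by recursion on length:
\[
q_{tw}=q_t\otimes q_w,\qquad q_{\alpha w}=\lim_{j\to p}q_{w[j/\alpha]} .
\]
Here $w[j/\alpha]$ is obtained by substituting a large number $j$ for $\alpha$. Thus $E\in q_w$ is expressed by a string of quantifiers, one for each letter of $w$. A declaration reads ``for $p$-almost all values of $\alpha$'', and a tree $t$ reads ``for $q_t$-almost all $s$''. The matrix says that the union of the sets $s$ is in $E$.

Let $\cP(\Lambda)=\{q_w:w\text{ is a scheme over }\Lambda\}$. After renumbering variables, the concatenation $ww'$ is a scheme with $q_{ww'}=q_w\otimes q_{w'}$, provided its size is at most $n$. So $\cP(\Lambda)$ is a system. We call its small sets \emph{$\Lambda$-small}.

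\begin{lemma}\label{lemscheme}
\leavevmode
\begin{enumerate}
\item If $E$ is $\Lambda$-small, then $E$ is $(\Lambda\cup\{j\})$-small for $p$-almost all $j$.
\item Let $j\in\Lambda$, and let $E\in M_j$ consist of sets of size at most $n$. Then $E$ is $\Lambda$-small if and only if $E\notin q_t$ for every tree $t$ with labels in $\Lambda\cap[0,j]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $j$ above $\Lambda$, the schemes over $\Lambda\cup\{j\}$ that use $j$ are the $w[j/\alpha]$, where $\alpha w$ is one of the finitely many schemes over $\Lambda$ that begin with a declaration. Since $E\notin q_{\alpha w}$, we have $E\notin q_{w[j/\alpha]}$ for $p$-almost all $j$.

(2) One direction is trivial. For the other, suppose $E\in q_w$ for a scheme $w$ over $\Lambda$. Call a tree \emph{low} if its labels lie in $\Lambda\cap[0,j]$. We rewrite $w$ step by step, preserving $E\in q_w$. Intermediate words may declare unused variables.

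If $w$ is not a word of low trees, write $w=w'zv$, where $v$ is the longest final segment consisting of low trees and $z$ is a letter. If $z$ is a declaration, its quantifier is vacuous and we delete it. Suppose that $z$ is a tree. Fix values for everything bound in $w'$, and let $s$ be the union of the sets bound there. The rank of $z$ is then a number $i>j$. The type $q_z$ is applied to the set $\{s':s<s'\text{ and }E_{s\cup s'}\in q_v\}$, or to $E_s$ if $v$ is empty. This set is computable from $D_j'$, so it lies in $M_{j+1}\subseteq M_i$. By Lemma \ref{lemtower}(1) we may replace $z$ by the list of its children.

Each step deletes a declaration or an internal node, so we reach a word $v$ of low trees with $E\in q_v$. If $v$ is a single tree, we are done. Otherwise, if its last tree has rank $j$, replace that tree by its children. This is allowed because every $E_s$ is in $M_j$. Now the last tree has rank less than $j$, so $(v)_j$ is a low tree. It satisfies $E\in q_{(v)_j}$ by Lemma \ref{lemtower}(1).
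\end{proof}

A \emph{condition} is a triple $c=(\sigma,\Lambda,E)$, where $\sigma$ and $\Lambda$ are finite subsets of $\omega$ and $E$ is $\Lambda$-small. We call $\sigma$ its \emph{stem}. A condition $(\sigma',\Lambda',E')$ \emph{extends} $c$ if $[\sigma',E']\subseteq[\sigma,E]$ and $\Lambda$ is an initial segment of $\Lambda'$.

A filter determines the union $G$ of its stems. By Lemmas \ref{lemstem} and \ref{lemscheme}(1), both $\sigma$ and $\Lambda$ can always be lengthened. So a generic $G$ is infinite. If $c$ is in the filter, then every finite initial segment of $G$ that contains $\sigma$ lies in $[\sigma,E]$. We use the usual forcing relation for arithmetic formulas about $G$.

\begin{definition}[Forcing question]
Let $\Lambda\neq\emptyset$ and $j=\max\Lambda$, and let $W\in M_j$ be a set of finite sets. We say that $\sigma$ \emph{escapes $W$ over $\Lambda$} if $[\sigma,E_0]\cap W=\emptyset$ for some $\Lambda$-small $E_0\in M_j$.
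\end{definition}

By Lemma \ref{lemscheme}(2), if the join of a family $(W_x)$ is in $M_j$, then the relation ``$\sigma$ escapes $W_x$ over $\Lambda$'' is $\Sigma^0_2(D_j)$.

\begin{lemma}\label{lemquestion}
Let $\Lambda$ and $W$ be as above. Let $c=(\sigma,\Lambda',E)$ be a condition such that $\Lambda$ is an initial segment of $\Lambda'$.
\begin{enumerate}
\item If $\sigma$ escapes $W$ over $\Lambda$, then $c$ has an extension $(\sigma,\Lambda',E')$ such that $[\sigma,E']\cap W=\emptyset$.
\item Otherwise $c$ has an extension whose stem is in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j=\max\Lambda$. By Lemma \ref{lemscheme}(2), a member of $M_j$ is $\Lambda$-small if and only if it is $\Lambda'$-small. So in case (1) we take $E'=E\cup E_0$.

For (2), take $\bar E$ from Lemma \ref{lemstem} for the system $\cP(\Lambda')$. It suffices to show that $[\sigma,\bar E]$ meets $W$. Suppose not. Then $\bar E$ lies in the $\Pi^0_1(M_j)$ class of all $Y$ that consist of sets of size at most $n$ and satisfy $[\sigma,Y]\cap W=\emptyset$. By Lemma \ref{lemtower}(2), this class has a member $E_0\in M_j$ that lies in the same $q_t$ as $\bar E$, for $\rk t\leq j$. By Lemma \ref{lemscheme}(2), $E_0$ is $\Lambda$-small. So $\sigma$ escapes $W$, a contradiction.
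\end{proof}

The key lemma reduces every arithmetic formula to such a question.

\begin{lemma}\label{lemformula}
Let $\varphi(G,\vec x)$ be $\Sigma^0_k$ with $k\geq1$, and let $|\Lambda|=k$. There is a family $(W_{\vec x})$, with join in $M_{\max\Lambda}$, such that the following hold for every $\vec x$ and every condition $c=(\sigma,\Lambda',E)$ with $\Lambda$ an initial segment of $\Lambda'$.
\begin{enumerate}
\item If $\sigma\in W_{\vec x}$, then some extension of $c$ forces $\varphi(G,\vec x)$.
\item If $[\sigma,E]\cap W_{\vec x}=\emptyset$, then $c$ forces $\neg\varphi(G,\vec x)$.
\item If $\sigma$ escapes $W_{\vec x}$ over $\Lambda$, then some extension of $c$ forces $\neg\varphi(G,\vec x)$. Otherwise some extension of $c$ forces $\varphi(G,\vec x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (3) follows from (1), (2) and Lemma \ref{lemquestion}. We prove (1) and (2) by induction on $k$. For $k=1$, let $W_{\vec x}$ consist of the nonempty $\sigma$ for which $\varphi(\sigma,\vec x)$ is verified with time and use at most $\max\sigma$.

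Let $k>1$ and $\varphi=\exists y\,\neg\psi(G,\vec x,y)$, where $\psi$ is $\Sigma^0_{k-1}$. Let $\Lambda^-=\Lambda\setminus\{\max\Lambda\}$ and $j=\max\Lambda^-$. Let $(V_{\vec x,y})$ be the family given for $\psi$ and $\Lambda^-$. Put
\[
W_{\vec x}=\{\sigma:\sigma\text{ escapes }V_{\vec x,y}\text{ over }\Lambda^-\text{ for some }y\}.
\]
This family is $\Sigma^0_2(D_j)$, so its join is in $M_{j+1}\subseteq M_{\max\Lambda}$. Item (1) follows from item (3) for $\psi$.

Under the hypothesis of (2), no extension of $c$ has its stem in $W_{\vec x}$. By item (3) for $\psi$, for each $y$ the conditions forcing $\psi(G,\vec x,y)$ are dense below $c$. Hence $c$ forces $\neg\varphi(G,\vec x)$.
\end{proof}

\begin{proposition}\label{proparith}
If $E$ is $\emptyset$-small and $C$ is not arithmetic, then there is an infinite $G$ that avoids $E$ and satisfies $C\not\leq_aG$.
\end{proposition}
\begin{proof}
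Let $\varphi(G,x)$ be $\Sigma^0_k$, and let $c$ be a condition with stem $\sigma$. We may assume that $c$ has at least $k$ labels. Let $\Lambda$ consist of the first $k$, and apply Lemma \ref{lemformula}. The set $A$ of those $x$ for which $\sigma$ does not escape $W_x$ is arithmetic, so it differs from $C$ at some $x$. By Lemma \ref{lemformula}(3), some extension of $c$ forces $\varphi(G,x)\leftrightarrow x\in A$.

So it is dense to force that $\varphi$ does not define $C$. Take a sufficiently generic filter containing $(\emptyset,\emptyset,E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thupper}]
Each of the $a_n$ schemes $w$ of size $n$ over $\emptyset$ picks out one color of $f$, namely the color whose class lies in $q_w$. The set $E$ of $n$-tuples whose color is not picked is $\emptyset$-small. Apply Proposition \ref{proparith}.
\end{proof}

For free sets we need one more observation. Identify a finite set with its increasing enumeration. Call $E\subseteq[\omega]^m$ \emph{sparse} if, for some $i$, no two distinct members of $E$ agree at all coordinates other than the $i$th. Call a type \emph{diffuse} if it contains no sparse set.

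\begin{lemma}\label{lemdiffuse}
All $1$-types are diffuse, and so are products and limits of diffuse types. If $\{q\}$ reflects to $M$ and $q$ agrees on $M$ with a diffuse type, then $q$ is diffuse.
\end{lemma}
\begin{proof}
The assertions on $1$-types and limits are immediate. The last assertion holds because sparseness in a given coordinate is a $\Pi^0_1$ property.

Let $q$ and $q'$ be diffuse of arities $m$ and $m'$, and let $E\subseteq[\omega]^{m+m'}$ be sparse in coordinate $i$. If $i>m$, then $E_s$ is sparse for every $s\in[\omega]^m$, so $E_s\notin q'$. If $i\leq m$, then $\{s\in[\omega]^m:E_s\in q'\}$ is sparse, because any two members of $q'$ intersect. In both cases $E\notin q\otimes q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thfree}]
Carry out the construction above with $n+1$ in place of $n$. By Lemmas \ref{lemtower} and \ref{lemdiffuse} and induction on size, every $q_t$ is diffuse. Hence every $q_w$ is diffuse. For each given coloring $f$ and each $i$, the set
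\[
\{\{x_1<\dots<x_{n+1}\}:f(\{x_l:l\neq i\})=x_i\}
\]
is sparse. So the union $E$ of these finitely many sets is $\emptyset$-small. A set avoiding $E$ is free for each $f$, and Proposition \ref{proparith} applies.
\end{proof}

It remains to show that no scheme can be dispensed with.

\begin{proof}[Proof of Theorem \ref{thlower}]
Let $\mu_{-1}(x)=x$. For $j\geq0$, let $\mu_j(x)$ be the maximum of $\mu_{j-1}(x)$ and the halting times of the convergent computations $\Phi_e^{\emptyset^{(j)}}(e)$ with $e\leq x$. Define $\mu_j^z(x)$ in the same way, but counting only the halting times that are at most $z$. These functions are nondecreasing, and:
\begin{itemize}
\item $\mu_{j-1}\leq\mu_j^z\leq\mu_j$, and $\mu_j^z$ agrees with $\mu_j$ on $[0,x]$ when $z\geq\mu_j(x)$;
\item $\mu_j\leq_T\emptyset^{(j+1)}$, and $\mu_j^z(x)$ is $\emptyset^{(j)}$-computable as a function of $z$ and $x$;
\item if $g(x)\geq\mu_j(x)$ for almost all $x$, then $\emptyset^{(j+1)}\leq_Tg\oplus\emptyset^{(j)}$.
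\end{itemize}

We define by recursion when $s\in\Fin$ \emph{fits} a tree $t$ with labels in $\omega$. We say that $s$ \emph{realizes} $t$ if it fits $t$ and $\max s\leq\mu_{\rk t}(\min s)$. The sets that fit $\lf$ are the singletons. A set $s$ with $z=\max s$ fits $(t_1\cdots t_r)_j$ if it is a union of pieces $s_1<\dots<s_r$ such that:
\begin{enumerate}
\item[(a)] $\min s_{i+1}>\mu_j^z(\max s_i)$ for $i<r$;
\item[(b)] if $\rk t_i<j$, then $s_i$ realizes $t_i$;
\item[(c)] if $\rk t_i=j$, then $s_i$ fits $t_i$ and $\max s_i\leq\mu_j^z(\min s_i)$.
\end{enumerate}
Fitting a given tree of rank $j\geq 0$ is decidable from $\emptyset^{(j)}$.

\begin{claim}\label{clunique}
A set fits at most one tree of each rank, and realizes at most one tree.
\end{claim}
\begin{proof}
If $s$ fits a tree of rank $j\geq0$, then $\max s>\mu_{j-1}(\min s)$ by (a). So if $s$ realizes $t$, then $\rk t$ is the least $j\geq -1$ with $\max s\leq\mu_j(\min s)$. It therefore suffices to prove the first assertion, which we do by induction on $|s|$.

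Let $s$ fit a tree of rank $j\geq0$. By (a)--(c), consecutive elements $x<y$ of $s$ lie in different pieces exactly when $y>\mu_j^z(x)$. So the pieces are determined. The rank of $t_i$ is the least $j'<j$ with $\max s_i\leq\mu_{j'}(\min s_i)$, or $j$ if there is none. By induction $t_i$ is determined.
\end{proof}

Fix an infinite $G$ with $\emptyset^{(\omega)}\not\leq_aG$. Call $j$ \emph{active} if $\emptyset^{(j+1)}\not\leq_TG\oplus\emptyset^{(j)}$. Infinitely many $j$ are active. Otherwise some $X=G\oplus\emptyset^{(j)}$ would compute every $\emptyset^{(k)}$, and then $\emptyset^{(\omega)}\leq_TX''$ by Enderton and Putnam \cite{EP}.

\begin{claim}\label{clexist}
If all labels of $t$ are active, then $G$ has subsets realizing $t$ with arbitrarily large minimum.
\end{claim}
\begin{proof}
We use induction on size, the leaf being trivial. Let $t=(t_1\cdots t_r)_j$. Given $x$, choose $s_i\subseteq G$ realizing $t_i$, with $\min s_1>x$ and $\min s_{i+1}>\mu_j(\max s_i)$. For $z=\max s_r$, the functions $\mu_j^z$ and $\mu_j$ agree on $s_1\cup\dots\cup s_{r-1}$. Since $\rk t_r<j$, it follows that $s_1\cup\dots\cup s_r$ fits $t$.

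So $G\oplus\emptyset^{(j)}$ can find, for each $x$, a set $s(x)\subseteq G$ above $x$ that fits $t$. Since $j$ is active, $\max s(x)<\mu_j(x)\leq\mu_j(\min s(x))$ for infinitely many $x$. For these $x$ the set $s(x)$ realizes $t$.
\end{proof}

Let $w$ be a scheme over $\emptyset$ whose trees, from left to right, are $t_1,\dots,t_r$. We say that $s$ \emph{realizes} $w$ if $s$ is a union of pieces $s_1<\dots<s_r$, and the variables can be given increasing values in $\omega$, so that:
\begin{itemize}
\item $s_i$ realizes $t_i$, with these values as labels;
\item $\min s_{i+1}>\mu_x(x)$ for $x=\max s_i$ and $i<r$;
\item a variable declared before $t_i$ has value below $\min s_i$, and a variable declared after $t_i$ has value above $\max s_i$.
\end{itemize}

A set $s$ realizes at most one scheme. Indeed, the rank of $t_i$ is below $\min s_i$, so consecutive $x<y$ in one piece satisfy $y\leq\mu_x(x)$. This determines the pieces. Claim \ref{clunique} then determines the trees with their numerical labels, and the third requirement determines where each variable is declared.

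Color $s\in[\omega]^n$ by the scheme it realizes, and by $\lf\cdots\lf$ if there is none. This coloring does not depend on $G$. To find a subset of $G$ realizing a given $w$, read $w$ from left to right. At a declaration, choose an active number above everything chosen so far. At a tree, use Claim \ref{clexist} to choose a piece with sufficiently large minimum. Thus all $a_n$ colors occur on $G$.
\end{proof}

Theorem \ref{thlower} codes one particular set, and one may ask what else can be coded. For $\ell\geq2^{n-1}$ only hyperarithmetic sets are candidates, by Theorem \ref{thhyp} below.

\begin{question}
Let $2^{n-1}\leq\ell<a_n$. For which $C$ is there a finite coloring of $[\omega]^n$ such that $C\leq_aG$ for every infinite $G$ with at most $\ell$ colors?
\end{question}

\section{Weakness under hyperarithmetic reducibility}\label{sechyp}

The Erd\H{o}s--Moser theorem says that every tournament on $\omega$ has an infinite transitive subtournament. Item (3) below is the statement left unproved in \cite[Section 1.2]{LM}. Items (1) and (4) together give $d_h(n)=2^{n-1}$.

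\begin{theorem}\label{thhyp}
Let $C$ be non-hyperarithmetic and let $n\geq1$.
\begin{enumerate}
\item Every finite coloring of $[\omega]^n$ takes at most $2^{n-1}$ colors on some infinite $G$ with $C\not\leq_hG$.
\item Any finitely many colorings $[\omega]^n\to\omega$ have a common infinite free set $G$ with $C\not\leq_hG$.
\item Every tournament on $\omega$ has an infinite transitive subtournament $G$ with $C\not\leq_hG$.
\item There is a coloring of $[\omega]^n$ with $2^{n-1}$ colors such that Kleene's $\mathcal O$ is computable from $G'$ for every infinite $G$ on which a color is omitted.
\end{enumerate}
\end{theorem}

Thin sets and rainbows follow from (2) as in Corollary \ref{corthin}. Taking $C=\mathcal O$ in (1)--(3) gives solutions with $\omega_1^G=\omega_1^{CK}$.

The proof replaces the tower $(M_j)$ by a single model of set theory, which may be ill-founded. Preserving genericity over that model by a suitable extension of an ultrafilter is reminiscent of an argument of Blass and Shelah \cite{BS}.

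\begin{proof}
We use three standard facts.
\begin{itemize}
\item Every nonempty $\Sigma^1_1$ class has a member that does not compute $C$ (Gandy, Kreisel and Tait \cite{GKT}).
\item The forcing theorem holds over countable ill-founded models (see \cite{Corazza}), and a generic extension of an $\omega$-model is an $\omega$-model.
\item The $\omega$-models of $\mathsf{ATR}_0$ are closed downward under $\leq_h$ \cite[Chapter VIII]{Simpson}.
\end{itemize}

Fix a finite fragment of ZFC that proves the finitely many facts about ultrafilters and forcing used below, including that every forcing notion forces $\mathsf{ATR}_0$. By the reflection theorem, the codes of its countable $\omega$-models form a nonempty $\Sigma^1_1$ class. So it has a countable $\omega$-model $\fM$ whose set of reals $M$ omits $C$. Note that $M$ is a Scott set.

Let $u$ be a nonprincipal ultrafilter on $\omega$ in the sense of $\fM$. Its $m$th power $u^m$, computed in $\fM$, is an $m$-type over $M$. By $n$ applications of Lemma \ref{lemheir} there are types $q_m\supseteq u^m$, for $1\leq m\leq n$, such that $\{q_1,\dots,q_n\}$ reflects to $M$. Let
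\[
\cP=\{q_{m_1}\otimes\dots\otimes q_{m_r}:r\geq 1\text{ and }m_1+\dots+m_r\leq n\}.
\]
This is a system with at most $2^{n-1}$ types of arity $n$. If $E\in M$, then $\{s:E_s\in u^m\}\in M$. So every type in $\cP$ of arity $m$ agrees with $u^m$ on $M$. In particular, smallness of members of $M$ is definable in $\fM$.

\begin{claim}\label{clhyp}
If $E^*$ is small for $\cP$, then there is an infinite $G$ that avoids $E^*$ and satisfies $C\not\leq_hG$.
\end{claim}
\begin{proof}
Let $\mathbb Q$ consist of the pairs $(\sigma,E)$ with $\sigma$ finite and $E$ small, ordered by inclusion of the sets $[\sigma,E]$. Let $\mathbb P\subseteq\mathbb Q$ consist of the pairs with $E\in M$. Then $\mathbb P$ is a forcing notion in $\fM$. Two conditions with the same stem are compatible.

Let $(\sigma,E)\in\mathbb Q$ and $W\in M$. As in the proof of Lemma \ref{lemquestion}, reflection gives
\begin{equation}\label{eqhyp}
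[\sigma,E]\cap W=\emptyset\ \Longrightarrow\ [\sigma,E_0]\cap W=\emptyset\text{ for some }(\sigma,E_0)\in\mathbb P.
\end{equation}
Apply this to the set $\bar E$ of Lemma \ref{lemstem}. We obtain the following dichotomy: either $(\sigma,E)$ has an extension with stem in $W$, or some $(\sigma,E_0)\in\mathbb P$ has $[\sigma,E_0]\cap W=\emptyset$. We draw three consequences.

First, if $(\sigma_1,E_1),(\sigma_2,E_2)\in\mathbb P$ have a common extension in $\mathbb Q$, then they have one in $\mathbb P$. This is \eqref{eqhyp} with $W$ the complement of $[\sigma_1,E_1]\cap[\sigma_2,E_2]$.

Second, let $D\in\fM$ be dense in $\mathbb P$, and let $W$ be the set of stems of its members. The second alternative of the dichotomy is then impossible. So every condition of $\mathbb Q$ has an extension with stem in $W$, and hence an extension below a member of $D$.

Third, let $\dot X\in\fM$ be a $\mathbb P$-name for a real, and let $(\sigma,E)\in\mathbb Q$. Let $W_k$ be the set of stems of the $\mathbb P$-conditions that force $k\in\dot X$. The set
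\[
A=\{k:[\sigma,E_0]\cap W_k\neq\emptyset\text{ for all }(\sigma,E_0)\in\mathbb P\}
\]
is in $M$, so it differs from $C$ at some $k$. If $k\in A$, the dichotomy gives an extension of $(\sigma,E)$ below a $\mathbb P$-condition that forces $k\in\dot X$. If $k\notin A$, a witness $(\sigma,E_0)$ forces $k\notin\dot X$ and is compatible with $(\sigma,E)$.

Build a decreasing sequence in $\mathbb Q$ that starts with $(\emptyset,E^*)$, has stems of unbounded size, and handles every such $D$ and $\dot X$. Let $H$ be the set of $\mathbb P$-conditions above some term of the sequence. Then $H$ is upward closed, its members are pairwise compatible in $\mathbb P$, and it meets every dense set in $\fM$. So $H$ is $\fM$-generic, and $C\notin\fM[H]$ by the third consequence.

The union $G$ of the stems of the sequence is infinite and avoids $E^*$. It is also the union of the stems in $H$, so $G\in\fM[H]$. Every set hyperarithmetic in $G$ lies in $\fM[H]$, and therefore $C\not\leq_hG$.
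\end{proof}

For (1), let $E^*$ consist of the $n$-tuples whose color class lies in no type of $\cP$. For (2), work with $n+1$ in place of $n$. Each $q_m$ agrees on $M$ with the $m$th power of $q_1$. So all types in $\cP$ are diffuse by Lemma \ref{lemdiffuse}, and the set used in the proof of Theorem \ref{thfree} is small.

For (3), take $n=3$. We show that the set $E(R)$ of cyclic triples of any tournament $R$ is small. Let $q$ be $q_2$ or $q_1\otimes q_1$. Then $[A]^2\in q$ for every $A\in q_1$. For $q_2$ this follows by reflecting the pair $(A,[A]^2)$ within the class of all pairs $(Y,[Y]^2)$.

For each $x$, either the set of $y$ beaten by $x$ or the set of $y$ beating $x$ is in $q_1$. Two elements of this set never form a cycle with $x$, so $E(R)\notin q_1\otimes q$. Next, there is $A\in q_1$ on which the same one of these two alternatives holds. For $\{x,y\}\in[A]^2$ and $q_1$-almost all $z$, the triple $\{x,y,z\}$ is not a cycle, so $E(R)\notin q\otimes q_1$. Finally, suppose $E(R)\in q_3$. Reflection gives a tournament $R_0\in M$ with $E(R_0)\in q_3$. Then $E(R_0)\in q_1\otimes q_1\otimes q_1$, which we have just excluded. So Claim \ref{clhyp} gives an infinite set with no cyclic triple, and such a set is transitive.

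Item (4) combines the gap coloring of \cite{DDHMS} with a standard modulus for $\mathcal O$ (compare \cite{Solovay}). Choose a path $P_e$ through the $e$th primitive recursive subtree of $\omega^{<\omega}$ whenever there is one. Let $\mu$ be increasing, with $\mu(x)\geq P_e(i)$ for all such $e\leq x$ and all $i\leq x$. If $g\geq\mu$, then the $e$th tree has a path if and only if it has one bounded by $i\mapsto g(\max(e,i))$. This is a $\Pi^0_1(g)$ condition, so $\mathcal O\leq_Tg'$.

Color $\{x_1<\dots<x_n\}$ by $\{i<n:x_{i+1}>\mu(x_i)\}$, where $i$ starts at $1$. Suppose $G$ is infinite and $\mathcal O\not\leq_TG'$. Then the $n$th element of $G$ above $x$ is at most $\mu(x)$ for infinitely many $x$. So arbitrarily far out, $G$ contains $n$ elements with no gap $x_{i+1}>\mu(x_i)$. Concatenating parts of such blocks, chosen far apart, produces each of the $2^{n-1}$ colors.
\end{proof}

\begin{thebibliography}{99}
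\bibitem{BS} A. Blass and S. Shelah, \emph{Ultrafilters with small generating sets}, Israel J. Math. 65 (1989).
\bibitem{CP} P. Cholak and L. Patey, \emph{Thin set theorems and cone avoidance}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem{Corazza} P. Corazza, \emph{Forcing with non-wellfounded models}, Australas. J. Log. 5 (2007).
\bibitem{DDHMS} F. Dorais, D. Dzhafarov, J. Hirst, J. Mileti and P. Shafer, \emph{On uniform relationships between combinatorial problems}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{DJ} D. Dzhafarov and C. Jockusch, \emph{Ramsey's theorem and cone avoidance}, J. Symbolic Logic 74 (2009).
\bibitem{EP} H. Enderton and H. Putnam, \emph{A note on the hyperarithmetical hierarchy}, J. Symbolic Logic 35 (1970).
\bibitem{GKT} R. Gandy, G. Kreisel and W. Tait, \emph{Set existence}, Bull. Acad. Polon. Sci. 8 (1960).
\bibitem{LP} D. Lascar and B. Poizat, \emph{An introduction to forking}, J. Symbolic Logic 44 (1979).
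\bibitem{LM} L. Levy Patey and A. Mimouni, \emph{The weakness of the Erd\H{o}s--Moser theorem under arithmetic reductions}, arXiv:2310.17968.
\bibitem{Liu} L. Liu, \emph{Avoid Schnorr randomness}, arXiv preprint, December 2019.
\bibitem{MP1} B. Monin and L. Patey, \emph{Pigeons do not jump high}, Adv. Math. 352 (2019).
\bibitem{MP2} B. Monin and L. Patey, \emph{The weakness of the pigeonhole principle under hyperarithmetical reductions}, J. Math. Log. 21 (2021).
\bibitem{Sacks} G. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.
\bibitem{Simpson} S. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.
\bibitem{Solovay} R. Solovay, \emph{Hyperarithmetically encodable sets}, Trans. Amer. Math. Soc. 239 (1978).
\bibitem{Wang} W. Wang, \emph{Some logically weak Ramseyan theorems}, Adv. Math. 261 (2014).
\bibitem{Wang2} W. Wang, \emph{The definability strength of combinatorial principles}, J. Symbolic Logic 81 (2016).
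\end{thebibliography}

\end{document}
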